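\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Endpoint bounds along degenerate curves]{A short proof of endpoint bounds for convolution and restricted X-ray transforms along degenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the endpoint estimates of Dendrinos and Stovall for averages along $C^d$ curves with affine arclength. Jensen's inequality along a stationary random path replaces the method of refinements, and the X-ray estimate is a limit of the convolution estimate in one higher dimension. The argument gives strong type bounds where restricted weak type bounds were known.
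\end{abstract}

\maketitle

\section{Introduction}

Averaging along a curve in $\R^d$ improves integrability, by an amount that depends on how the torsion vanishes. When the average is weighted by affine arclength, one hopes to recover the estimates valid for the moment curve $(t,t^2,\ldots,t^d)$, uniformly over large families of curves. We consider the endpoint estimates of this kind for curves having only $d$ derivatives.

For convolution along the moment curve, Christ \cite{Ch1} proved the restricted weak type endpoint estimate by the method of refinements. Together with the extrapolation argument of \cite{Ch2}, this method led to uniform strong type bounds for polynomial curves \cite{DLW,St} (see \cite{Ob1} for the planar case) and to analogous results for the restricted X-ray transform \cite{DS1}. Gressman \cite{Gr} has developed a different approach, based on Guth's visibility lemma, for incidence relations with polynomial defining functions.

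At low regularity, Oberlin \cite{Ob2} treated certain flat curves in dimensions at most four. Dendrinos and Stovall \cite{DS2} then proved two theorems in all dimensions. The first gives restricted weak type bounds for both operators under a log-concavity hypothesis, and its proof runs a separate refinement argument for each. The second gives strong type bounds for convolution along monomial-like curves, and needs further refinements and an extrapolation.

In this note we derive both theorems, in stronger forms, from one proposition. The proof is self-contained. It involves no refinements, decompositions into scales, or interpolation, and it does not distinguish between even and odd dimensions.

\section{Results and methods}

Let $d\ge2$, let $I$ be an interval, and let $\gamma\in C^d_{\loc}(I;\R^d)$. The torsion and the density of affine arclength are
$$
L_\gamma=\det(\gamma',\ldots,\gamma^{(d)}),\qquad \lambda_\gamma=|L_\gamma|^{\frac2{d(d+1)}}.
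$$
The operators under study are
$$
T_\gamma f(x)=\int_I f(x-\gamma(t))\,\lambda_\gamma(t)\,dt,\qquad
X_\gamma f(t,x)=\int_\R f(s,x+s\gamma(t))\,ds,
$$
acting on Borel functions on $\R^d$ and $\R^{1+d}$ respectively. Their endpoint exponents are
$$
(p_d,q_d)=\big(\tfrac{d+1}2,\tfrac{d(d+1)}{2(d-1)}\big),\qquad
(r_d,s_d)=\big(\tfrac{(d+1)(d+2)}{d^2+d+2},\tfrac{d+2}d\big).
$$

\subsection{Log-concave torsions}
Put $L^j_\gamma=L_{(\gamma_1,\ldots,\gamma_j)}$ and $L^0_\gamma=L^{-1}_\gamma=1$, and let
$$
B^k_\gamma=L_\gamma\,(L_\gamma^{d-k-1})^k\,(L_\gamma^{d-k})^{-(k+1)},\qquad 1\le k\le d.
$$

\begin{theorem}\label{T:main}
If $|B^k_\gamma|$ is log-concave for each $1\le k\le d$, then
\begin{align}
\|T_\gamma f\|_{L^{q_d}(\R^d)}&\le C_d\|f\|_{L^{p_d}(\R^d)},\label{E:conv}\\
\|\lambda_\gamma^{1/s_d}X_\gamma f\|_{L^{s_d}(I\times\R^d)}&\le C_d\|f\|_{L^{r_d}(\R^{1+d})}.\label{E:xray}
\end{align}
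\end{theorem}

Testing on characteristic functions gives \cite[Theorem 2.1]{DS2}. The geometric input is a lower bound for
$$
J_\gamma(t_1,\ldots,t_d)=\det(\gamma'(t_1),\ldots,\gamma'(t_d))
\quad\text{in terms of}\quad \Delta(t)=\prod_{i<j}|t_i-t_j|.
$$

\begin{proposition}\label{P:gi}
Suppose that none of $L^1_\gamma,\ldots,L^d_\gamma$ vanishes on the open interval $I$, and that $K^{-1}b_k\le|B^k_\gamma|\le Kb_k$ for $1\le k\le d-1$, where the $b_k$ are log-concave. Then for all $t\in I^d$,
\begin{equation}\label{E:gi}
|J_\gamma(t)|\ge c_{d,K}\,\max_{i,j}\Big(\frac{b_{d-1}(t_i)}{b_{d-1}(t_j)}\Big)^{\frac1{2d^2}}\,\Delta(t)\prod_{j=1}^d|L_\gamma(t_j)|^{\frac1d}.
\end{equation}
\end{proposition}

The maximum in \eqref{E:gi} is at least $1$, and it is needed only for the next theorem.

\subsection{Monomial-like curves}
Let $a_1<\cdots<a_d$ be nonzero real numbers. A curve $\gamma(t)=(t^{a_1}\theta_1(t),\ldots,t^{a_d}\theta_d(t))$, $0<t<T$, is \emph{monomial-like} if each $\theta_i$ belongs to $C^d_{\loc}$, has a finite nonzero limit $\theta_i(0)$ at $0$, and satisfies $t^m\theta_i^{(m)}(t)\to0$ as $t\searrow0$ for $1\le m\le d$.

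\begin{theorem}\label{T:mono}
If $\gamma$ is monomial-like, there is a $\delta>0$ such that for all $0<\theta\le1$,
$$
\Big\|\int_0^\delta f(\,\cdot-\gamma(t))\,\lambda_\gamma(t)^\theta\,\frac{dt}{t^{1-\theta}}\Big\|_{L^{q_d/\theta}}
\le C_d\,[\theta(a_d-a_1)]^{\theta-1}\|f\|_{L^{p_d/\theta}}.
$$
\end{theorem}

This contains \cite[Theorem 2.3]{DS2}. It also removes the dependence of the constant on $|a_1+\cdots+a_d|$, which was left as a question there.

\subsection{Methods}
As in \cite{Ch1}, we join $d$ incidences into a path and change variables in $\sum\pm\gamma(t_j)$. Our path, however, is random and stationary, and we estimate the expected logarithm of the Jacobian. Every $t_j$ then has the same distribution, so the weight $\lambda_\gamma$ cancels exactly. It remains to bound $\Delta(t)$ from below, which is done by band structures in \cite{Ch1} and by ordering the $t_j$ in \cite{DS2}. We use instead that the path can be generated from either end. This separates each $t_j$ from the earlier parameters at one scale and from the later ones at another, and Lemma~\ref{L:vand} shows that no more is needed.

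Several ingredients are borrowed. The passage from a norm inequality to an entropy inequality is the duality of Carlen and Cordero-Erausquin \cite{CC}. Stationary walks and their entropy are a familiar tool for counting paths in graphs \cite{AHL,KR}, and reading a stationary process in both directions recalls \cite{LZ}. Lemma~\ref{L:sep} is a crude relative of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}, and the gain that absorbs its error term plays the role of the extrapolation in \cite{Ch2}. Lemma~\ref{L:mult} goes back to Steinig \cite{Ste}; see also \cite{DrM}. The proof of Proposition~\ref{P:gi} streamlines those in \cite{DM,DS2} and rests on the same integral formula \cite{DW}. The lifted curve $(t,\int\gamma)$ was used in \cite{DS1} to compute Jacobians; here it transfers the norm inequality itself.

\subsection*{Notation}
We write $\E$ for expectation and $u_+=\max(u,0)$. Constants $C$ and $c$ depend only on their subscripts and may change from line to line.

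\section{Strong type bounds for convolution}\label{S:conv}

Both theorems will follow from the next result, which makes no monotonicity or concavity assumption on $\lambda_\gamma$.

\begin{proposition}\label{P:conv}
Let $I$ be an open interval, and let $\gamma\in C^d_{\loc}(I;\R^d)$ have nonvanishing torsion. Suppose that for some $c>0$ and $\kappa\ge0$,
\begin{equation}\label{E:hyp}
|J_\gamma(t)|\ge c\,e^{\kappa|t_1-t_2|}\,\Delta(t)\prod_{j=1}^d|L_\gamma(t_j)|^{\frac1d},\qquad t\in I^d.
\end{equation}
If $\theta=1$, or if $0<\theta<1$ and $\kappa>0$, then (with $0^0=1$)
$$
\Big\|\int_I f(\,\cdot-\gamma(t))\,\lambda_\gamma(t)^\theta\,dt\Big\|_{L^{q_d/\theta}}\le C_{d,c}\,(\theta\kappa)^{\theta-1}\|f\|_{L^{p_d/\theta}}.
$$
\end{proposition}

We will use Jensen's inequality in the following form: if a random vector $\xi$ has density $P$, and $F\ge0$, then
\begin{equation}\label{E:jensen}
\E\log\frac{F(\xi)}{P(\xi)}\le\log\int F.
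\end{equation}
We also need a multiplicity bound, whose proof is postponed to Section~\ref{S:gi}.

\begin{lemma}\label{L:mult}
Suppose that $J_\gamma\ne0$ on the set of $t\in I^d$ with distinct entries. Then $\Phi(t)=\sum_{j=1}^d(-1)^{j-1}\gamma(t_j)$ is at most $d!$-to-one on this set.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:conv}]
Let $N=d(d+1)/2$, so that $1/p_d=d/N$, $1/q_d=(d-1)/N$, and $|L_\gamma|=\lambda_\gamma^N$. By monotone convergence we may shrink $I$ so that its closure is a compact subset of the original interval. By duality it then suffices to bound
$$
\Lambda=\int_{\R^d}\int_I f(x-\gamma(t))\,g(x)\,\lambda_\gamma(t)^\theta\,dt\,dx
$$
for simple Borel functions $f,g\ge0$ of bounded support with $\|f\|_{p_d/\theta}=\|g\|_{(q_d/\theta)'}=1$. We may assume that $\Lambda>0$.

\smallskip
\emph{A random incidence.} Let $(x,t)$ be a random point of $\R^d\times I$ with density
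$$
\omega(x,t)=\Lambda^{-1}f(x-\gamma(t))\,g(x)\,\lambda_\gamma(t)^\theta,
$$
and put $y=x-\gamma(t)$. The densities of $x$ and $y$ are
$$
\phi(x)=\int_I\omega(x,t)\,dt,\qquad\psi(y)=\int_I\omega(y+\gamma(t),t)\,dt.
$$
Define
$$
w=\E\log\omega(x,t),\quad \ell=\E\log\lambda_\gamma(t),\quad
\alpha=\E\log\phi(x)-w,\quad\beta=\E\log\psi(y)-w.
$$
These expectations converge absolutely, since $\omega,\phi,\psi$ are bounded with bounded support and $\log\lambda_\gamma$ is bounded. (The numbers $\alpha$ and $\beta$ are the conditional entropies of $t$ given $x$ and given $y$.) Applying \eqref{E:jensen} to $f^{p_d/\theta}$ and $g^{(q_d/\theta)'}$ gives
$$
\E\log f(y)\le\tfrac{\theta d}N(\beta+w),\qquad \E\log g(x)\le\big(1-\tfrac{\theta(d-1)}N\big)(\alpha+w).
$$
Since $\log\Lambda=\E\log f(y)+\E\log g(x)+\theta\ell-w$, it follows that
\begin{equation}\label{E:dual}
\log\Lambda\le(1-\theta)\alpha+\tfrac\theta NH,\qquad H:=(N-d+1)\alpha+d\beta+w+N\ell.
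\end{equation}

\smallskip
\emph{A random path.} For $v_0\in\R^d$ and $t_1,\ldots,t_d\in I$, set $v_k=v_{k-1}+(-1)^{k-1}\gamma(t_k)$. Let $x_k$ be whichever of $v_{k-1},v_k$ has odd index; the other is then $x_k-\gamma(t_k)$. Write
$$
\omega_k=\omega(x_k,t_k),\qquad
(\phi_k,h_k)=\begin{cases}(\phi(v_k),\alpha),&k\text{ odd},\\(\psi(v_k),\beta),&k\text{ even}.\end{cases}
$$
Choose $v_0$ with density $\psi$, and then choose $t_1,\ldots,t_d$ in turn, $t_k$ having conditional density $\omega_k/\phi_{k-1}$. The density of $(v_0,t_1,\ldots,t_d)$ is
$$
P=\frac{\omega_1\cdots\omega_d}{\phi_1\cdots\phi_{d-1}}
=\phi_k\prod_{j\le k}\frac{\omega_j}{\phi_j}\prod_{j>k}\frac{\omega_j}{\phi_{j-1}},\qquad 0\le k\le d.
$$
Replacing the coordinate $v_0$ by $v_k$ preserves Lebesgue measure. Thus the last expression says that the same random path is obtained by choosing $v_k$ first and then growing outward in both directions. This has two consequences.
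\begin{itemize}
\item[(a)] Each $(x_k,t_k)$ has density $\omega$. In particular $\E\log\omega_k=w$, $\E\log\phi_k=h_k+w$, and $\E\log|L_\gamma(t_k)|=N\ell$.
\item[(b)] Let $1\le k\le d-1$. Given $v_k$, the strings $(t_1,\ldots,t_k)$ and $(t_{k+1},\ldots,t_d)$ are independent. Moreover $t_k$ and $t_{k+1}$ have the same conditional density $\rho$, with $\rho(t_k)=\omega_k/\phi_k$ and $\rho(t_{k+1})=\omega_{k+1}/\phi_k$.
\end{itemize}

From now on $t=(t_1,\ldots,t_d)$. We have $v_d=v_0+\Phi(t)$ and $|\det D\Phi|=|J_\gamma|$, so Lemma~\ref{L:mult} and a change of variables give $\iint\phi_0\,\phi_d\,|J_\gamma(t)|\,dt\,dv_0\le d!$. Hence, by \eqref{E:jensen} and (a),
\begin{equation}\label{E:upper}
\E\log|J_\gamma(t)|\le\log d!-w-\sum_{k=0}^dh_k.
\end{equation}
The matching lower bound comes from the next lemma, which is proved below.

\begin{lemma}\label{L:key}
We have $\E\log\Delta(t)\ge\sum_{k=1}^{d-1}h_k+\binom{d-1}2\alpha-C_d$.
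\end{lemma}

\emph{Conclusion.} Take logarithms and expectations in \eqref{E:hyp}, and compare with \eqref{E:upper}. By (a) and Lemma~\ref{L:key},
$$
\sum_{k=0}^dh_k+\sum_{k=1}^{d-1}h_k+\binom{d-1}2\alpha+w+N\ell+\kappa\,\E|t_1-t_2|\le C_{d,c}.
$$
The two sums add up to $\sum_{k=1}^d(h_{k-1}+h_k)=d(\alpha+\beta)$, and $d+\binom{d-1}2=N-d+1$. Therefore
\begin{equation}\label{E:H}
H\le C_{d,c}-\kappa\,\E|t_1-t_2|.
\end{equation}
In view of \eqref{E:dual}, this settles the case $\theta=1$.

If $\theta<1$, let $\mu=\theta\kappa/N$. Condition on $(v_1,t_1)$ and apply \eqref{E:jensen} to $t_2$, with $F(t_2)=e^{-\mu|t_1-t_2|}$. This gives $\alpha\le\mu\,\E|t_1-t_2|+\log(2/\mu)$. Inserting this and \eqref{E:H} into \eqref{E:dual}, we find that $\log\Lambda\le(1-\theta)\log(2/\mu)+C_{d,c}$, as required.
\end{proof}

Lemma~\ref{L:key} rests on two elementary facts. For distinct real numbers $t_1,\ldots,t_d$, in any order, let
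$$
m_j^-=\min_{i<j}|t_i-t_j|\quad(j>1),\qquad m_j^+=\min_{i>j}|t_i-t_j|\quad(j<d),
$$
and put $M_j=\max(m_j^-,m_j^+)$ for $1<j<d$.

\begin{lemma}\label{L:vand}
We have
$$
\Delta(t)\ge d^{-\binom d2}\max\Big(\prod_{j>1}m_j^-,\ \prod_{j<d}m_j^+\Big)\prod_{1<j<d}M_j^{\frac{d-1}2}.
$$
\end{lemma}

\begin{proof}
By reversing the indices, it suffices to treat the first term in the maximum. Given $\tau>0$, cut the set $\{t_1,\ldots,t_d\}$ into clusters at each gap of length at least $\tau$. Points less than $\tau$ apart lie in the same cluster, and each cluster has diameter less than $d\tau$. In a cluster of $n\ge2$ points, we have $m_j^-<d\tau$ unless $j$ is its smallest index, and $M_j<d\tau$ unless $j$ is its smallest or largest index. Since $\binom n2\le(n-1)+\frac{d-1}2(n-2)$, summing over clusters gives
$$
\#\{i<j:|t_i-t_j|<\tau\}\le\#\{j:m_j^-<d\tau\}+\tfrac{d-1}2\,\#\{j:M_j<d\tau\}.
$$
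For large $\tau$, both sides equal $\binom d2$. Integrate against $d\tau/\tau$ over $(0,R)$ with $R$ large. The terms involving $\log R$ cancel, and what remains is the logarithm of the stated inequality.
\end{proof}

\begin{lemma}\label{L:sep}
Let $\xi$ be a real random variable with density $\rho$. For $s,z\in\R$ and $0<\eps\le1$,
$$
\E\Big(\log\frac1{\rho(\xi)|\xi-s|}-\eps\,|\log\rho(\xi)-z|\Big)_+\le C_\eps.
$$
\end{lemma}

\begin{proof}
Let $V$ be the expression in parentheses, and let $u>0$ and $n\in\Z$. On the event that $V>u$ and $n\le\log\rho(\xi)-z<n+1$, we have
$$
|\xi-s|<e^{-n-z}e^{1-u-\eps|n|}\qquad\text{and}\qquad\rho(\xi)<e^{n+z+1}.
$$
This event therefore has probability at most $2e^{2-u-\eps|n|}$. Sum in $n$ and integrate in $u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:key}]
Put $W_k=\log\omega_k$, and fix $1\le k\le d-1$. For $i\le k$, condition on $v_k,t_1,\ldots,t_k$ and apply Lemma~\ref{L:sep} with $\xi=t_{k+1}$, $s=t_i$, and $z=\log\rho(t_k)$. By (b), $\log\rho(\xi)-z=W_{k+1}-W_k$. Likewise, for $i>k$, condition on $v_k,t_{k+1},\ldots,t_d$ and take $\xi=t_k$, $s=t_i$, and $z=\log\rho(t_{k+1})$. Adding up the error terms over all $i$ and $k$, we obtain a random variable $Z\ge0$ such that
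\begin{equation}\label{E:sep}
m_{k+1}^-\ge e^{-Z}\frac{\phi_k}{\omega_{k+1}},\qquad m_k^+\ge e^{-Z}\frac{\phi_k}{\omega_k}\qquad(1\le k\le d-1),
\end{equation}
and
\begin{equation}\label{E:Z}
\E Z\le C_{d,\eps}+\eps\sum_{k=1}^{d-1}\E|W_{k+1}-W_k|.
\end{equation}

If $1<j<d$, then one of $j-1,j$ is odd, so \eqref{E:sep} gives $M_j\ge e^{-Z}\phi(x_j)/\omega_j$. Hence $\E\log M_j\ge\alpha-\E Z$. Next, the sums
$$
U^-=\sum_{k=1}^{d-1}\log\frac{\phi_k}{\omega_{k+1}},\qquad U^+=\sum_{k=1}^{d-1}\log\frac{\phi_k}{\omega_k}
$$
both have mean $\sum_{k=1}^{d-1}h_k$, and $U^+-U^-=W_d-W_1$. Since $\max(U^-,U^+)=\frac12(U^-+U^+)+\frac12|U^+-U^-|$, Lemma~\ref{L:vand} and \eqref{E:sep} yield
\begin{equation}\label{E:gain}
\E\log\Delta(t)\ge\sum_{k=1}^{d-1}h_k+\binom{d-1}2\alpha+\frac12\E|W_1-W_d|-\binom d2(\E Z+\log d).
\end{equation}

It remains to absorb $\E Z$ into the term $\E|W_1-W_d|$. For $1\le k\le d-1$, let $D_k=\E|W_k-W_d|$. Given $v_k$, the variables $W_k$ and $W_{k+1}$ have the same law by (b), so for every $z\in\R$,
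$$
\E\big(|W_{k+1}-W_k|\,\big|\,v_k\big)\le2\,\E\big(|W_k-z|\,\big|\,v_k\big).
$$
Average over $z$ with respect to the conditional law of $W_d$. Since $W_k$ and $W_d$ are conditionally independent, this gives $\E|W_{k+1}-W_k|\le2D_k$. The triangle inequality then gives $D_{k+1}\le3D_k$, and so the sum in \eqref{E:Z} is at most $3^{d-1}D_1$. With $\eps=3^{-d}d^{-2}$, we conclude that $\binom d2\E Z\le C_d+\frac12D_1$, and the lemma follows from \eqref{E:gain}.
\end{proof}

\section{The restricted X-ray transform and the main theorems}\label{S:thms}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $|L_\gamma|=|B_\gamma^d|$ is log-concave, the set where $\lambda_\gamma\ne0$ is an interval, and we may replace $I$ by the interior of that set. The functions $L^1_\gamma,\ldots,L_\gamma^{d-1}$ occur as denominators in the hypothesis, so they do not vanish.\footnote{This remains true if the hypothesis is read with denominators cleared. The identities $L_\gamma(L_\gamma^{j-1})^{d-j}=B_\gamma^{d-j}(L_\gamma^j)^{d-j+1}$ show in turn that $L^j_\gamma\ne0$ on $I$ for $j=1,\ldots,d-1$.} Propositions~\ref{P:gi} and~\ref{P:conv}, with $K=\theta=1$ and $\kappa=0$, now give \eqref{E:conv}.

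For \eqref{E:xray}, fix $t_0\in I$ and consider the $C^{d+1}$ curve $\Gamma(t)=(t,\int_{t_0}^t\gamma)$ in $\R^{1+d}$. We have $L^j_\Gamma=L_\gamma^{j-1}$, so $B^k_\Gamma=B^k_\gamma$ for $k\le d$ and $B_\Gamma^{d+1}=L_\gamma$. Thus \eqref{E:conv}, in dimension $d+1$, applies to every dilate $R\Gamma$ with $R>0$. Since $q_{d+1}'=r_d$ and $p_{d+1}'=s_d$, its dual form is
$$
\|T^*_{R\Gamma}f\|_{s_d}\le C_d\|f\|_{r_d},\qquad T^*_{R\Gamma}f(y)=\int_If(y+R\Gamma(u))\,\lambda_{R\Gamma}(u)\,du.
$$
Here $\lambda_{R\Gamma}=R^{1-1/s_d}\lambda_\gamma^{1/s_d}$. Substitute $y=(0,x)-R\Gamma(t)$, which is an injective function of $(t,x)\in I\times\R^d$ with $dy=R\,dt\,dx$, and put $u=t+s/R$. The powers of $R$ cancel, and we find that
$$
F_R(t,x)=\int_{\{s:\,t+s/R\in I\}}f\Big(s,\,x+R\int_t^{t+s/R}\gamma\Big)\,\lambda_\gamma(t+s/R)^{1/s_d}\,ds
$$
satisfies $\|F_R\|_{L^{s_d}(I\times\R^d)}\le C_d\|f\|_{r_d}$.

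If $f\ge0$ is lower semicontinuous, Fatou's lemma gives $\liminf_{R\to\infty}F_R\ge\lambda_\gamma^{1/s_d}X_\gamma f$ pointwise, and a second application gives \eqref{E:xray}. This suffices, because for any $f\in L^{r_d}$, the function $|f|$ has lower semicontinuous majorants with norm arbitrarily close to $\|f\|_{r_d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mono}]
Following \cite{DM,DS2}, let $\Gamma(t)=\gamma(e^{-t})$. With $\delta=e^{-\tau}$, the operator to be estimated is $f\mapsto\int_\tau^\infty f(\,\cdot-\Gamma(t))\,\lambda_\Gamma(t)^\theta\,dt$.

By the chain rule and the assumptions on $\theta_i$, we have $e^{a_it}\Gamma_i^{(m)}(t)\to(-a_i)^m\theta_i(0)$ as $t\to\infty$, for $1\le m\le d$. Hence
$$
e^{(a_1+\cdots+a_j)t}L^j_\Gamma(t)\longrightarrow\det\big((-a_i)^m\theta_i(0)\big)_{1\le i,m\le j},
$$
and the limit is nonzero because the $a_i$ are distinct and nonzero. So if $\tau$ is large, no $L^j_\Gamma$ vanishes on $(\tau,\infty)$, and each $|B^k_\Gamma|$ is within a factor of $2$ of a function $b_k(t)=A_ke^{-\mu_kt}$ there. As $B_\Gamma^{d-1}=L_\Gamma/(L^1_\Gamma)^d$, we have $\mu_{d-1}=\sum_i(a_i-a_1)\ge a_d-a_1$. Proposition~\ref{P:gi} therefore gives \eqref{E:hyp} for $\Gamma$, with $c=c_d$ and $\kappa=(a_d-a_1)/(2d^2)$. Now apply Proposition~\ref{P:conv}.
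\end{proof}

\subsection*{Example}
Strong type bounds for $\gamma(t)=(e^{-1/t},te^{-1/t})$ were left open in \cite{DS2}. For this curve $\gamma_1'>0$ and $B^1_\gamma=(\gamma_2'/\gamma_1')'=1+2t$, so Propositions~\ref{P:gi} and~\ref{P:conv} give \eqref{E:conv} with $I=(0,\infty)$.

\section{The geometric inequality and the multiplicity bound}\label{S:gi}

\begin{proof}[Proof of Proposition~\ref{P:gi}]
We argue by induction on $d$, starting from the identity $J_\gamma=L_\gamma$ in dimension one. Let
$$
\tilde\gamma=(\gamma_2'/\gamma_1',\ldots,\gamma_d'/\gamma_1')\in C^{d-1}_{\loc}(I;\R^{d-1}).
$$
Multiplying $j$ functions by a common factor multiplies their Wronskian by the $j$th power of that factor. Thus $L^j_\gamma=(\gamma_1')^jL^{j-1}_{\tilde\gamma}$ for $0\le j\le d$. Since $d+k(d-k-1)=(k+1)(d-k)$, it follows that $B^k_{\tilde\gamma}=B^k_\gamma$ for $1\le k\le d-1$. In particular, $L_{\tilde\gamma}=B_\gamma^{d-1}=L_\gamma/(\gamma_1')^d$. The function $\eta=\frac1{d-1}\log b_{d-1}$ is concave, and the inductive hypothesis gives
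$$
|J_{\tilde\gamma}(s)|\ge c_{d,K}\,\Delta(s)\exp\sum_{i=1}^{d-1}\eta(s_i),\qquad s\in I^{d-1}.
$$
Being continuous, $J_{\tilde\gamma}$ therefore has constant sign on $\{s_1<\cdots<s_{d-1}\}$.

By symmetry, we may assume that $t_1<\cdots<t_d$. Factoring $\gamma_1'(t_j)$ out of the $j$th column and subtracting consecutive columns, we obtain
\begin{equation}\label{E:iter}
J_\gamma(t)=\prod_{j=1}^d\gamma_1'(t_j)\int_{t_1}^{t_2}\cdots\int_{t_{d-1}}^{t_d}J_{\tilde\gamma}(s)\,ds_{d-1}\cdots ds_1.
\end{equation}
Write $s_i=(1-\sigma_i)t_i+\sigma_it_{i+1}$. Restrict $\sigma_i$ to $[1-\frac1{2d},1-\frac1{4d}]$ if $\eta(t_{i+1})\ge\eta(t_i)$, and to $[\frac1{4d},\frac1{2d}]$ otherwise. The resulting box has measure $c_d\prod_i(t_{i+1}-t_i)$, and on it $s_j-s_i\ge(t_{j+1}-t_i)/(4d)$ for $i<j$. So the integral of $\Delta(s)$ over the box is at least $c_d\Delta(t)$. Moreover, by concavity, on the box we have
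\begin{align*}
\sum_{i=1}^{d-1}\eta(s_i)&\ge\sum_{i=1}^{d-1}\big[(1-\sigma_i)\eta(t_i)+\sigma_i\eta(t_{i+1})\big]\\
&=\frac{d-1}d\sum_{j=1}^d\eta(t_j)+\sum_{i=1}^{d-1}\Big(\sigma_i-\frac id\Big)\big(\eta(t_{i+1})-\eta(t_i)\big)\\
&\ge\frac1d\sum_{j=1}^d\log b_{d-1}(t_j)+\frac1{2d}\sum_{i=1}^{d-1}|\eta(t_{i+1})-\eta(t_i)|.
\end{align*}
The last sum is at least $\max_{i,j}(\eta(t_i)-\eta(t_j))$. Since $|\gamma_1'|^d\,b_{d-1}\ge K^{-1}|L_\gamma|$, inserting these bounds into \eqref{E:iter} proves \eqref{E:gi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:mult}]
Suppose that $s$ and $t$ each have distinct entries and that $\Phi(s)=\Phi(t)$. The step function
$$
\chi=\sum_{j=1}^d(-1)^{j-1}\big(\mathbf 1_{(-\infty,t_j)}-\mathbf 1_{(-\infty,s_j)}\big)
$$
satisfies $\int_I\gamma'\chi=\Phi(t)-\Phi(s)=0$. It is integer-valued, has compact support in $I$, and has total variation at most $2d$, so it changes sign at most $d-1$ times.

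If $\chi\not\equiv0$, we can therefore divide $I$ into consecutive intervals $I_1,\ldots,I_d$, on each of which $\chi$ does not change sign and is not almost everywhere zero. The vectors $\int_{I_k}\gamma'\chi$ sum to zero. Yet their determinant is
$$
\int_{I_1\times\cdots\times I_d}J_\gamma(u)\,\chi(u_1)\cdots\chi(u_d)\,du,
$$
which is nonzero because $J_\gamma$ has constant sign on $\{u_1<\cdots<u_d\}$. This contradiction shows that $\chi\equiv0$. Comparing the jumps of $\chi$, we see that $s$ is a permutation of $t$.
\end{proof}

\end{document}
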